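\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\TPV{T_{\mathrm{PV}}}
\newcommand\UP{\mathrm{UP}}
\newcommand\BB{\mathrm{BB}}
\newcommand\CV{\mathrm{CircuitVal}}
\newcommand\tab{\mathrm{tt}}
\newcommand\M{\mathfrak{M}}
\newcommand\N{\mathfrak{N}}
\newcommand\un{1^{(n)}}
\newcommand\um{1^{(m)}}
\newcommand\ul{1^{(\ell)}}
\newcommand\str[2]{\langle #1\rangle_{#2}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}

\begin{document}

\title[Unprovability of circuit upper bounds: a short proof]
{A short proof of the unprovability of\\ circuit upper bounds in PV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraj\'{\i}\v{c}ek and Oliveira showed that, for each $k\geq 1$, Cook's theory PV
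fails to prove that some polynomial time language has circuits of size $O(n^k)$.
We give a short proof of their theorem. The lower bound holds in the structure
generated by one nonstandard string of ones, as one sees by running a circuit on
a compressed description of itself.
\end{abstract}

\maketitle

\section{Introduction}

Cook's theory PV \cite{Coo75}, taken here in its first order form
\cite{KPT,Kra95}, is the standard formal account of polynomial time reasoning.
Much of complexity theory can be developed in it (see the survey \cite{Oli25}).
It is therefore informative to show that a conjectured circuit lower bound is
consistent with PV, since a refutation of the conjecture would then need methods
from outside the theory.

Cook and Kraj\'{\i}\v{c}ek \cite{CK07} obtained results of this kind under
complexity assumptions. Kraj\'{\i}\v{c}ek and Oliveira \cite{KO17} proved with no
assumption that for each $k$ some language in P cannot be shown in PV to have
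circuits of size $O(n^k)$. Their proof formalizes in PV a time hierarchy theorem
with advice and the lower bound of Santhanam and Williams \cite{SW} for uniform
circuits. It then applies the KPT witnessing theorem \cite{KPT} and removes the
resulting disjuncts one by one, with an application of Herbrand's theorem for each.

Other proofs have followed. Byd\v{z}ovsk\'y and M\"uller \cite{BM20} adapt the
argument to a polynomial time ultrapower over a nonstandard Herbrand saturated
model, which allows a more natural treatment of the constant in $O(n^k)$.
Carmosino, Kabanets, Kolokolova and Oliveira \cite{CKKO} combine KPT witnessing
with a lower bound for circuits that are learned from equivalence queries. The
original proof has been extended to infinitely often upper bounds by
Byd\v{z}ovsk\'y, Kraj\'{\i}\v{c}ek and Oliveira \cite{BKO20}, and to PV with
sharply bounded replacement by Je\v{z}il and Tsintsilidas \cite{JT26}.

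Here we prove the theorem of \cite{KO17} by one diagonalization in one model.
From logic we need only that nonstandard models exist and that universal
sentences pass to substructures. The proof uses no witnessing theorem, no
saturation, no hierarchy theorem and no induction on rounds, and nothing has to
be formalized in PV. The same model serves for all $k$.

Several of the ideas have earlier sources. The upper bound is applied twice, to a
diagonal function and then to the description of its circuit, as in \cite{SW} and
\cite{KO17}. The use of a model that consists of values of polynomial time
functions comes from \cite{BM20}, which is the closest earlier proof; our model is
in effect a polynomial time ultrapower of the plainest kind. Outputs of
polynomial time functions are read as truth tables of small circuits also in
\cite{Kra21}. Our contribution is the observation that, for the right diagonal
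function, the compressed description of a circuit is itself an input on which the
circuit errs. That input is already in the model, so counterexamples do not have
to be extracted from proofs or adjoined to the model.

\section{Formalization and statement of the result}\label{s:statement}

We use two facts about PV. First, its function symbols denote exactly the
polynomial time functions \cite{Cob65}. Second, its axioms are true universal
sentences. Thus PV is contained in $\TPV$, the set of all universal sentences of
its language that are true in the standard model.

Numbers are identified with binary strings by dyadic notation. We write $|x|$ for
the length of $x$ and $\un$ for the string of $n$ ones. For $i<2^\ell$, let
$\str{i}{\ell}$ be the $i$-th string of length $\ell$ in lexicographic order.
Both strings and bit positions are counted from $0$. We abbreviate by $C(x)$ the
value $\CV(C,x)\in\{0,1\}$ of the polynomial time circuit evaluator, which
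returns $0$ on malformed arguments.

Following \cite{KO17}, for a unary PV symbol $h$ and integers $k,c\geq 1$ let
$\UP_{k,c}(h)$ be the sentence
\[
\forall \un\ \exists\,\text{circuit } C\ (\mathrm{size}(C)\leq cn^k)\
\forall x\,(|x|=n),\quad h(x)\neq 0\leftrightarrow C(x)=1\ ,
\]
where $\mathrm{size}(C)$ is the number of gates. A circuit is coded by the list
of its gates followed by an end marker, after which any padding is ignored. With
$n$ inputs and $cn^k$ gates the list needs $O(n^k\log n)$ bits. Hence for fixed
$k$ and $c$ we have:
\begin{equation}\label{e:code}
\parbox{0.85\textwidth}{for all large $n$, a circuit with $n$ inputs and at most
$cn^k$ gates can be rewritten in polynomial time as a code of length exactly
$n^{k+1}$.}
\end{equation}
The choice among the usual codings does not matter, because the correctness of a
polynomial time translation between them is a sentence of $\TPV$.

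\begin{thm}\label{t:main}
There is a model $\M$ of $\TPV$ in which, for each $k\geq 1$, some unary PV
symbol $h$ satisfies
\[
\M\models\neg\UP_{k,c}(h)\qquad\text{for all integers } c\geq 1\ .
\]
In particular, none of the sentences $\UP_{k,c}(h)$, $c\geq1$, is provable in PV,
or even in $\TPV$.
\end{thm}

This contains Theorem 2.1 and Corollary 2.3 of \cite{KO17}, together with the
remark made there that true universal axioms may be added.

The idea of the proof is as follows. Every element of $\M$ is computed in
polynomial time from one string $\um$. If all polynomial time functions have
small circuits in $\M$, then (\emph{i}) every circuit $C$ in $\M$ is an initial
part of the truth table of a small circuit $D$, which can be short enough to be
an input of $C$. But (\emph{ii}) one fixed polynomial time function $g$ can
expand $D$ to $C$ and output the opposite of $C(D)$. So $C$ does not compute $g$.

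\begin{rem}
As in \cite{KO17}, the constant $c$ is a standard integer and the upper bound is
asserted for all lengths. We do not reprove the stronger variants in
\cite{BM20,BKO20}.
\end{rem}

\section{Uniform strings and a model of PV}\label{s:model}

Let $\N$ be a proper elementary extension of the standard model, in the language
of PV, and fix a nonstandard $m\in\N$. Polynomial time functions act on $\N$
through their symbols, and by elementarity they behave there as their
descriptions say. Put
\[
\M\eqdef\{\,f(\um) \mid f \text{ a unary PV symbol}\,\}\ \subseteq\ \N\ .
\]

\begin{lem}\label{l:model}
$\M$ is closed under all polynomial time functions, and it is a model of $\TPV$.
\end{lem}

\begin{proof}
If $F,f_1,\dots,f_r$ are polynomial time functions, then so is the map
$u\mapsto F(f_1(u),\dots,f_r(u))$. Hence $\M$ is a substructure of $\N$, and it
inherits the universal sentences true in $\N$.
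\end{proof}

Fix $k\geq1$ and let $d\eqdef k+1$. We define two operations, which turn a
circuit into a string and a string into a Boolean function.

\begin{itemize}
\item If $|D|=\ell^d$ for some $\ell$ and $|D|^d\leq 2^\ell$, let
\[
\tab(D)\eqdef D(\str{0}{\ell})\,D(\str{1}{\ell})\cdots D(\str{|D|^d-1}{\ell})
\]
be the first $|D|^d$ bits of the truth table of $D$. Otherwise let $\tab(D)$ be
empty.

\item For a unary PV symbol $f$, let $\hat f(\str{i}{\ell})$ be the $i$-th bit of
$f(\ul)$, or $0$ if there is no such bit.
\end{itemize}
Both $\tab$ and $\hat f$ are computable in polynomial time, so we may treat them
as PV symbols. The next lemma says that $\tab$ recovers $f(\um)$ from any circuit
that computes $\hat f$ on the inputs available in $\M$.

\begin{lem}\label{l:decode}
Let $n\eqdef m^d$, and suppose that $C=f(\um)$ has length $n^d$. If $D\in\M$ has
length $n$ and $D(y)=\hat f(y)$ for all $y\in\M$ of length $m$, then
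$\tab(D)=C$.
\end{lem}

\begin{proof}
We argue in $\N$. Since $m$ is nonstandard, $n^d=m^{d^2}\leq 2^m$, so $\tab(D)$
and $C$ both have length $n^d$. Suppose that they differ, let $i$ be the first
position where they do, and let $y\eqdef\str{i}{m}$. The $i$-th bit of $\tab(D)$
is $D(y)$ and the $i$-th bit of $C$ is $\hat f(y)$, so $D(y)\neq\hat f(y)$. But
$y$ is computed in polynomial time from $D$, $C$ and $\um$. Thus $y\in\M$ by
Lemma~\ref{l:model}, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\M$, $k$, $d$ and $n=m^d$ be as above; note that $\un\in\M$. Define the
polynomial time function
\[
g(x)\eqdef 1-\CV(\tab(x),x)\ .
\]
Assume for a contradiction that for every unary PV symbol $h$ there is a standard
$c$ with $\M\models\UP_{k,c}(h)$. We use this twice. Each time the input length
is nonstandard, so by (\ref{e:code}) and Lemma~\ref{l:model} the circuit we get
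can be rewritten within $\M$ to have the stated code length.

The upper bound for $g$ at length $n$ gives $C\in\M$ such that
\[
|C|=n^d\qquad\text{and}\qquad C(x)=g(x)\ \text{ for all $x\in\M$ of length $n$.}
\]
Like every element of $\M$, this $C$ equals $f(\um)$ for some $f$. The upper
bound for $\hat f$ at length $m$ gives $D\in\M$ such that
\[
|D|=m^d=n\qquad\text{and}\qquad D(y)=\hat f(y)\ \text{ for all $y\in\M$ of length $m$.}
\]
By Lemma~\ref{l:decode}, $\tab(D)=C$. Now $D$ is a string of length $n$ in $\M$,
so we may take $x=D$:
\[
C(D)=g(D)=1-\CV(\tab(D),D)=1-C(D)\ .
\]
This contradiction proves the theorem. \qed

\medskip

The hard function is thus $g$ or, if $g$ has a small circuit $f(\um)$ at length
$n$, the function $\hat f$. As in \cite{KO17}, the proof does not say which. The
running time of $\hat f$ may be far larger than that of $g$. This causes no
circularity, because $g$ only evaluates the circuit $D$, and the length of $D$
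does not depend on $f$.

We end with an observation on stronger theories, which is not needed for
Theorem~\ref{t:main}. Let $\BB$ be the replacement scheme
\[
\forall i<|a|\ \exists y\ \varphi(i,y,p)\ \rightarrow\
\exists w\ \forall i<|a|\ \varphi(i,(w)_i,p)
\]
for open formulas $\varphi$. Over PV it implies $\BB(\Sigma^b_1)$
(cf.~\cite{CT06}). Enlarging $\M$ by small parameters, in the manner of
\cite{Zam96,CT06}, gives a short proof of the extension found by Je\v{z}il and
Tsintsilidas \cite{JT26}.

\begin{prop}
Theorem \ref{t:main} holds with $\TPV+\BB$ in place of $\TPV$.
\end{prop}

\begin{proof}
Take $\N$ to be $\aleph_1$-saturated. Let $\M'$ consist of all values $f(\um,j)$,
where $f$ is a binary PV symbol and $j<m^e$ for some standard $e$. Finitely many
such $j$ can be coded by one, so $\M'$ is a substructure of $\N$ and a model of
$\TPV$. For $a\in\M'$ the length $|a|$ is bounded by a standard power of $m$, so
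$\M'$ contains every $i<|a|$.

Suppose that the premise of an instance of $\BB$ holds in $\M'$. Then in $\N$
the countably many definable sets
$\{i\mid \exists j<m^e\ \varphi(i,f(\um,j),p)\}$, indexed by $f$ and $e$, cover
the interval $[0,|a|)$. By saturation finitely many of them cover it. Searching
through the corresponding $f$ and $j$ for each $i$ produces $w$ in polynomial
time from $\um$, $a$ and $p$. Hence $w\in\M'$, and $\M'\models\BB$.

Now repeat the proof of Theorem~\ref{t:main} in $\M'$. The circuit for $g$ has
the form $C=f(\um,j)$ with $j<m^e<2^m$. Let
$\hat f(\str{j'}{\ell}\str{i}{\ell})$ be the $i$-th bit of $f(\ul,j')$, with
value $0$ if there is no such bit or the input has odd length. Take the assumed
circuit for $\hat f$ at length $2m$ and fix its first $m$ inputs to $\str{j}{m}$.
The result has $O(m^k)$ gates, so by (\ref{e:code}) it has a code $D\in\M'$ of
length $n$. For every $i<n^d$ we have $\str{i}{m}\in\M'$, so $D(\str{i}{m})$ is
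the $i$-th bit of $C$. Thus $\tab(D)=C$, and again $C(D)=1-C(D)$.
\end{proof}

\end{document}
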